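\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\ma}{\mathcal}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}

\title{Fano $n$-folds with Picard number $n+5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every even $n\geq 4$ we construct smooth, complex Fano $n$-folds $X$ with Picard number $n+5$ which are not products. In dimensions $6$, $8$ and $10$ this exceeds the Picard number of all the non-product examples that we know of.

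We determine the cone of curves of $X$ and all its elementary contractions. The manifold $X$ is the blow-up of the Fano model of $\mathrm{Bl}_{n+3\,pts}\pr^n$ along a Calabi--Yau submanifold of codimension two, and it has a special rational contraction of relative Picard number two onto a smooth $(n-1)$-fold. Thus a structure found by Casagrande and Secci for $4$-folds occurs in every even dimension. For $n=4$ the construction also shows that one restriction in their classification has to be removed.
\end{abstract}
\maketitle

\section{Introduction}
\noindent In low dimension, a smooth complex Fano variety $X$ with large Picard number $\rho_X$ is a product. For $3$-folds this happens as soon as $\rho_X>5$ \cite{MM}. For $4$-folds the exact threshold was found by Casagrande, after her joint work with Secci \cite{CS}.

\begin{thm}[\cite{Cas25}, Th.~1.1]\label{nine}
A smooth Fano $4$-fold with $\rho_X>9$ is a product of del Pezzo surfaces.
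\end{thm}

In dimension $n\geq 5$ the threshold is unknown, and there are few examples to suggest its value. We know of two main sources. There are toric Fano manifolds, not products, with $\rho=\frac43n+1$ for $n$ divisible by $3$, see \cite{AN}. For $n$ even, the blow-up of $\pr^n$ at $n+3$ points in general linear position becomes, after a sequence of flips, a smooth Fano variety $W$ with $\rho_W=n+4$. It is called the \emph{Fano model} of the blow-up \cite{Bauer,Mukai,AC}.

\medskip

\noindent{\bf New families with $\rho=n+5$.} Our main result goes one step beyond the second series.

\begin{thm}\label{main}
For every even $n\geq 4$ there is a smooth Fano $n$-fold $X$, not isomorphic to a product, with $\rho_X=n+5$.

It is the blow-up of the Fano model $W$ of $\mathrm{Bl}_{n+3\,pts}\pr^n$ along a smooth irreducible subvariety $S$ of codimension two, with $K_S\sim 0$ and $h^{p,0}(S)=0$ for $0<p<n-2$.
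\end{thm}

For $n=6,8,10$ we get $\rho_X=11,13,15$. To our knowledge these are the largest values found so far for Fano manifolds that are not products.

\medskip

\noindent{\bf Elementary contractions.} Write $n=2k$. An \emph{exceptional $\pr^k$} in a smooth $n$-fold is a subvariety isomorphic to $\pr^k$ with normal bundle $\ol_{\pr^k}(-1)^{\oplus k}$.

\begin{thm}\label{cone}
The cone $\NE(X)$ has exactly $2(n+4)+2^{n+3}$ extremal rays, each generated by a curve of anticanonical degree one.
\begin{enumerate}[$(i)$]
\item For $2(n+4)$ rays, the contraction is a blow-up as in Th.~\ref{main}.
\item For the other $2^{n+3}$ rays, the contraction is small, and its exceptional locus is one exceptional $\pr^k$.
\end{enumerate}
\end{thm}

The nef cone is written down in Prop.~\ref{nef}.

\medskip

\noindent{\bf Special rational contractions.} The central case in \cite{CS} is that of a Fano $4$-fold with a special rational contraction of relative Picard number two onto a $3$-fold (see \S\ref{notation} for the definitions). Our manifolds have the same structure.

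\begin{thm}\label{fibration}
There is a special rational contraction $X\dashrightarrow Y'$, where $Y'$ is a smooth weak Fano $(n-1)$-fold and $\rho_X-\rho_{Y'}=2$.
\end{thm}

For $n=4$ the centre $S$ is a K3 surface and $\rho_X=9$. In \cite[Th.~1.11$(ii)$]{CS} a K3 centre is said to occur only for $\rho_X=7$. We locate the source of this discrepancy in Rem.~\ref{four}.

\medskip

\noindent{\bf What remains open.} These results are lower bounds only: we prove no analogue of Th.~\ref{nine} in dimension $n\geq 5$. The toric series also grows faster than ours, and catches up with it at $n=12$. See Question~\ref{question}.

\medskip

\noindent{\bf Techniques and strategy of proof.} In \cite[\S7]{CS} the ampleness of $-K$ is checked on the blow-up, divisor by divisor. We obtain it instead by adjunction from a variety of dimension $n+1$.

Let $M$ be the moduli space of rank two parabolic bundles on $\pr^1$, with $n+4$ marked points and all weights equal to $\frac12$. It is known to be a Fano variety with isolated singularities \cite{AFKM}. Its divisor class group has rank $n+5$, and $-K_M=2L$ with $L$ base point free. A general $X\in|L|$ misses the singular points, so it is a smooth Fano variety, and by the Lefschetz theorem its Picard number is the rank of the \emph{class group} of $M$. The contractions of $X$ are then found by varying the weights.

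The use of parabolic bundles to study blow-ups of $\pr^n$ is due to Bauer and Mukai \cite{Bauer,Mukai}. The relation of $|L|$ with theta functions on a hyperelliptic Jacobian is also known, see \cite{Kumar}; we include a proof of the part that we need. The idea of looking for Fano manifolds among the blow-ups of $W$ in codimension two comes from \cite{CS}.

\medskip

\noindent{\bf Outline of the paper.} Section \ref{prel} collects facts on parabolic bundles. In Section \ref{weak} we study a small resolution of $M$ and the linear system $|L|$. Theorems \ref{main}, \ref{cone} and \ref{fibration} are proved in Section \ref{families}. Section \ref{examples} gives the numerical invariants and the comparison with \cite{CS}.

\section{Preliminaries}\label{prel}
\subsection{Notations}\label{notation}
All varieties are complex. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. A \emph{SQM} is a birational map between projective $\Q$-factorial varieties which is an isomorphism in codimension one. A \emph{rational contraction} is a SQM followed by a contraction. Fano manifolds are Mori dream spaces, and for these a composition of rational contractions is again a rational contraction \cite{HK}. Following \cite[\S3]{CS}, a rational contraction of fiber type is \emph{special} if its target is $\Q$-factorial and the image of every prime divisor has codimension at most one.

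\subsection{Parabolic bundles on $\pr^1$}
Fix $m\geq 5$ distinct points $t_1,\dotsc,t_m\in\pr^1$. A \emph{parabolic bundle} is a vector bundle $E$ on $\pr^1$ of rank $2$ and degree $0$, together with lines $V_i\subset E_{t_i}$ for $i=1,\dotsc,m$.

A line subbundle $A\subset E$ has \emph{type $(d,I)$} if $\deg A=-d$ and $I=\{i\,|\,A_{t_i}=V_i\}$. Set $\eps_i(I)=1$ for $i\in I$ and $\eps_i(I)=-1$ otherwise. For a weight $\alpha\in(0,1)^m\cap\Q^m$ put
$$s_\alpha(d,I):=2d-\sum_i\eps_i(I)\alpha_i.$$
The bundle is \emph{$\alpha$-stable} if $s_\alpha(d,I)>0$ for the type of every line subbundle, and \emph{$\alpha$-semistable} if these numbers are $\geq 0$. For the central weight $c=(\frac12,\dotsc,\frac12)$ we just say (semi)stable, and we write
$$e(d,I):=s_c(d,I)=2d-|I|+\frac m2.$$

Let $(\ma E,\ma V_1,\dotsc,\ma V_m)$ be a family of parabolic bundles over a variety $T$, and $p\colon\pr^1\times T\to T$ the projection. Set $\ma Q_i:=\ma E_{t_i}/\ma V_i$, and define in $\Pic(T)\otimes\Q$
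$$\lambda:=-\det Rp_*\ma E(-1),\qquad \eta_i:=\tfrac12(\ma Q_i-\ma V_i),\qquad \Lambda_\alpha:=2\lambda+2\sum_i\alpha_i\eta_i.$$

\begin{thm}[\cite{MS,NR,Pauly}]\label{moduli}
The $S$-equivalence classes of $\alpha$-semistable parabolic bundles, if there are any, have a coarse moduli space $M_\alpha$, which is a normal irreducible projective variety. It has an ample $\Q$-line bundle whose pullback to the base of any family is $\Lambda_\alpha$. The isomorphism classes of $\alpha$-stable bundles form a smooth open subset $M^s_\alpha$ of dimension $m-3$, which carries a universal family.
\end{thm}

If $m$ is odd, then $e(d,I)$ is never an integer, so $M_c=M_c^s$.

\begin{thm}[\cite{Bauer,Mukai}; see also \cite{AC}]\label{W}
For $m$ odd, $M_c$ is the Fano model of the blow-up of $\pr^{m-3}$ at $m$ points in general linear position. In particular it is a smooth Fano variety with Picard number $m+1$.
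\end{thm}

The following computations are standard; we include them to fix the signs.

\begin{lemma}\label{canonical}
On $M_c^s$ we have $-K=2\Lambda_c$ in $\Pic\otimes\Q$.
\end{lemma}
\begin{proof}
Let $\ma P\subset\ma{E}nd(\ma E)$ be the sheaf of endomorphisms preserving the lines $\ma V_i$. The tangent bundle is $R^1p_*\ma P$, and $p_*\ma P=\ol$. The quotient $\ma End(\ma E)/\ma P$ is the sum of the line bundles $\ma Q_i\otimes\ma V_i^{-1}$, placed at the points $t_i$. Since $\det\ma E$ is pulled back from the base, Grothendieck--Riemann--Roch gives $\lambda=p_*c_2(\ma E)$ and $\det Rp_*\ma End(\ma E)=-4\lambda$. Hence $-K=-\det Rp_*\ma P=4\lambda+2\sum_i\eta_i$.
\end{proof}

\begin{lemma}\label{ext}
Let $(d,I)$ be a type with $e:=e(d,I)\geq 0$. There is a family of parabolic bundles over a projective space $P_{d,I}$ of dimension $e+\frac m2-2$, with the following properties.
\begin{enumerate}[$(a)$]
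\item Every member has a subbundle of type $(d,I)$, and every indecomposable parabolic bundle with such a subbundle is a member.
\item If $h$ is the hyperplane class, then $\eta_i=-\frac12\eps_i(I)h$ and $\Lambda_\alpha=s_\alpha(d,I)h$.
\item If $e=1$, then every member is semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
A parabolic bundle with a subbundle of type $(d,I)$ is an extension of $\ol(d)$ by $A=\ol(-d)$, with a splitting at each $t_i$, $i\notin I$. These data are classified by $H^1(\pr^1,\ol(-2d-m+|I|))$, which has dimension $e+\frac m2-1$. The zero class gives a decomposable bundle, and proportional non-zero classes give isomorphic bundles. Let $P_{d,I}$ be the space of lines in this vector space, with the universal extension
\begin{equation}\label{univ}
0\longrightarrow\ol(-d)\boxtimes\ol(h)\longrightarrow\ma E\longrightarrow\ol(d)\boxtimes\ol\longrightarrow0.
\end{equation}
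This gives $(a)$. We have $\lambda=dh$. The pair $(\ma V_i,\ma Q_i)$ is $(h,0)$ for $i\in I$ and $(0,h)$ for $i\notin I$. This gives $(b)$.

For $(c)$, let $A'\neq A$ be a subbundle of type $(d',I')$. The map $A'\to\ol(d)$ is non-zero. Its divisor has degree $\delta=d+d'$ and contains $t_i$ for all $i\in I\cap I'$. Therefore $|I'|\leq m-|I|+\delta$, that is $e(d',I')\geq\delta-1$. The number $e(d',I')$ is an integer, because $e$ is. So it can be negative only if $\delta=0$ and $I'$ is the complement of $I$, and then $A'$ shows that the extension class is zero.
\end{proof}

\begin{prg}[Elementary transformations]\label{el}
Let $J\subseteq\{1,\dotsc,m\}$ have even cardinality, and set
$$E_J:=\ker\Bigl(E\to\bigoplus_{i\in J}E_{t_i}/V_i\Bigr)\otimes\ol\bigl(|J|/2\bigr).$$
This has degree $0$. It is again a parabolic bundle: for $i\notin J$ we keep $V_i$, and for $i\in J$ we take the kernel of the map induced on the fibers at $t_i$ by $E_J\subset E(|J|/2)$. Applying the operation twice gives back $E$.

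A subbundle of $E$ of type $(d,I)$ corresponds to a subbundle of $E_J$ of type $(d+|J\smallsetminus I|-|J|/2,\ I\triangle J)$, and the value of $e$ is unchanged. Hence $E\mapsto E_J$ is an involution of $M_c^s$. In a family it changes the sign of $\eta_i$ for $i\in J$, fixes the other $\eta_i$, and replaces $\lambda$ by
\begin{equation}\label{lambdaJ}
\lambda_J:=-\det Rp_*\ma E_J(-1)=\lambda+\sum_{i\in J}\eta_i.
\end{equation}
In particular it preserves $\Lambda_c=2\lambda+\sum_i\eta_i$.
\end{prg}

\section{A weak Fano $(n+1)$-fold}\label{weak}
\noindent In this section $n=2k\geq 2$ and $m=n+4$. Let $M$ be the space $M_c$ for the points $t_1,\dotsc,t_m$, and $W$ the space $M_c$ for the points $t_1,\dotsc,t_{m-1}$. By Th.~\ref{W}, $W$ is a smooth Fano $n$-fold with $\rho_W=n+4$.

Let $\ma E$ be the universal bundle on $\pr^1\times W$, and let $\pi\colon Y\to W$ be the $\pr^1$-bundle of lines $V_m\subset\ma E_{t_m}$. Then $Y$ is smooth and projective of dimension $n+1$, $\Pic(Y)$ is torsion free, and $b_2(Y)=n+5$. Moreover $Y$ carries a family of parabolic bundles with $m$ marked points.

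\begin{lemma}\label{small}
This family defines a birational morphism $\ph\colon Y\to M$, which is an isomorphism from $U:=\ph^{-1}(M^s)$ to $M^s$. The set $M\smallsetminus M^s$ is finite, and $Y\smallsetminus U$ has codimension at least $k+1$ in $Y$.
\end{lemma}
\begin{proof}
Forgetting $V_m$ changes the integer $e(d,I)$ by $\pm\frac12$. So a stable bundle with $m$ points remains stable when $V_m$ is forgotten, and every point of $Y$ is semistable. This defines $\ph$. Stable bundles have only scalar automorphisms, so $\ph\colon U\to M^s$ is bijective, hence an isomorphism of smooth varieties.

A semistable bundle which is not stable has a subbundle with $e(d,I)=0$. There are finitely many such types, and the type determines the $S$-equivalence class. So $M\smallsetminus M^s$ is finite. Distinct points of $Y$ are non-isomorphic indecomposable bundles, so $\dim(Y\smallsetminus U)\leq\frac m2-2=k$ by Lemma \ref{ext}$(a)$. In particular $U\neq\emptyset$ and $\ph$ is birational.
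\end{proof}

For $J$ of even cardinality, the complement $J^c$ has even cardinality too. By \eqref{lambdaJ} the line bundle
$$L:=\lambda_J+\lambda_{J^c}\in\Pic(Y)$$
has class $\Lambda_c$, so it does not depend on $J$. By Lemmas \ref{canonical} and \ref{small},
\begin{equation}\label{index}
-K_Y=2L.
\end{equation}
Since $\chi(E_J(-1))=0$, the line bundle $\lambda_J$ has a canonical section $\theta_J$, vanishing exactly where $H^0(\pr^1,E_J(-1))\neq0$.

\begin{proposition}\label{free}
The sections $\theta_J\theta_{J^c}$ of $L$ have no common zero on $Y$.
\end{proposition}
\begin{proof}
Let $E$ be a semistable parabolic bundle. Let $q\colon C\to\pr^1$ be the double cover branched at $t_1,\dotsc,t_m$, with ramification points $w_1,\dotsc,w_m$. The curve $C$ has genus $g=\frac m2-1$. Set
$$F:=\ker\Bigl(q^*E\longrightarrow\bigoplus_i(E_{t_i}/V_i)_{w_i}\Bigr),$$
so that $\det F=\ol_C(-\sum_i w_i)=q^*\ol(-m/2)$.

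The bundle $F$ is semistable. Indeed a maximal destabilizing subbundle would be invariant under the covering involution. It would then be the intersection of $F$ with $q^*A$, for a subbundle $A\subset E$ of some type $(d,I)$. Its degree would be $-2d-(m-|I|)=-\frac m2-e(d,I)$, which is at most the slope $-\frac m2$ of $F$.

For $J$ of even cardinality set
$$N_J:=\ol_C\Bigl(\sum_{i\notin J}w_i\Bigr)\otimes q^*\ol\bigl(|J|/2-1\bigr).$$
Then $\det(F\otimes N_J)=q^*\ol(g-1)=\omega_C$, so $\chi(F\otimes N_J)=0$. We claim that
\begin{equation}\label{push}
q_*(F\otimes N_J)\cong E_J(-1)\oplus E_{J^c}(-1).
\end{equation}
Near $t_i$ choose a frame $v,u$ of $E$ with $v(t_i)\in V_i$, and a coordinate $z$ at $w_i$ such that $z^2$ is a coordinate at $t_i$. For $i\in J$, the bundle $F\otimes N_J$ has frame $v,zu$. Its invariant part has frame $v,z^2u$, and its anti-invariant part has frame $zv,zu$. For $i\notin J$ it has frame $z^{-1}v,u$, and the two parts have frames $v,u$ and $z^{-1}v,zu$. So the invariant part of $q_*(F\otimes N_J)$ is $E_J(-1)$, and the anti-invariant part is a twist of $E_{J^c}$. The twist is determined by $\chi=0$, and \eqref{push} follows.

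It remains to find $J$ with $H^0(C,F\otimes N_J)=0$. Fix a theta characteristic $\kappa$, and set $G:=F\otimes N_\emptyset\otimes\kappa^{-1}$. This is semistable of rank two, with trivial determinant. By Raynaud's theorem \cite{Raynaud} (see also \cite{Beauville}), the set
$$\{\xi\in\Pic^{g-1}(C)\,|\,H^0(C,G\otimes\xi)\neq0\}$$
is the support of a divisor in $|2\Theta|$. The line bundles $N_J\otimes N_\emptyset^{-1}$ run through all the $2$-torsion points of the Jacobian of the hyperelliptic curve $C$. So it is enough to see that no divisor in $|2\Theta|$ contains all the translates of $\kappa$ by $2$-torsion points.

The sections of $\ol(2\Theta)$ vanishing at all these translates form a subspace invariant under the theta group. It is a proper subspace, because $|2\Theta|$ is base point free. The theta group acts irreducibly on $H^0(\ol(2\Theta))$ \cite[\S1]{Mumford}, so the subspace is zero.
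\end{proof}

\begin{prg}\label{LM}
By Th.~\ref{moduli}, $L$ is numerically the pullback of an ample class on $M$. So the morphism given by $|L|$ contracts the fibers of $\ph$, and it factors through the normal variety $M$. Hence $L=\ph^*L_M$, where $L_M$ is ample and base point free, and is numerically the class of Th.~\ref{moduli}. By \eqref{index}, $Y$ is weak Fano.
\end{prg}

\section{The new families}\label{families}
\noindent We keep the notation of Section \ref{weak}, and assume $n=2k\geq 4$. Call a divisor $X\in|L|$ \emph{admissible} if it is smooth and contained in $U$. Since $L_M$ is base point free and $M\smallsetminus M^s$ is finite, admissible divisors form a non-empty open subset of $|L|$. We prove Theorems \ref{main}, \ref{cone} and \ref{fibration} for every admissible $X$, and regard $X$ as a subvariety of both $Y$ and $M$.

\subsection{The Picard number and the blow-up}
\begin{proposition}\label{fano}
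An admissible $X$ is a smooth Fano $n$-fold with $-K_X=L_{|X}$. The restriction $H^j(Y,\Q)\to H^j(X,\Q)$ is an isomorphism for $j<n$. In particular $\rho_X=n+5$.
\end{proposition}
\begin{proof}
By \eqref{index} and adjunction, $-K_X=L_{|X}$. This is ample, because $X$ embeds in $M$.

The admissible divisors form a smooth projective family over a connected base, so for the second statement we may take $X$ general. The morphism $U\to\pr^N$ given by $|L|$ has finite fibers, and $U$ is smooth and connected of dimension $n+1$. For such a morphism, the Lefschetz theorem \cite[Part II, \S1.2]{GM} says that the inclusion of the preimage of a general hyperplane is $n$-connected. Thus $H^j(U,\Q)\cong H^j(X,\Q)$ for $j<n$. Finally $H^j(Y,\Q)\cong H^j(U,\Q)$ for $j\leq 2k$, because $Y\smallsetminus U$ has codimension at least $k+1$.
\end{proof}

\begin{proposition}\label{blowup}
The map $\sigma:=\pi_{|X}\colon X\to W$ is the blow-up of a smooth irreducible subvariety $S$ of codimension two. We have $K_S\sim0$, and $h^{p,0}(S)=0$ for $0<p<n-2$.
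\end{proposition}
\begin{proof}
By \eqref{index}, $L$ has degree one on the fibers of $\pi$. So $Y=\pr_W(\ma F)$ with $\ma F:=\pi_*L$, and $X$ corresponds to a section $s$ of $\ma F$. Comparing \eqref{index} with $K_Y=-2L+\pi^*(K_W+\det\ma F)$, we get $\det\ma F=-K_W$.

Let $S$ be the zero scheme of $s$. Locally $s=(s_1,s_2)$, and $X$ has equation $y_1s_1+y_2s_2=0$, where $(y_1:y_2)$ are coordinates on the fiber. Since $X$ is smooth along the whole fiber over a point of $S$, the differentials $ds_1,ds_2$ are independent at that point. So $S$ is smooth of pure codimension two, or empty, and $\sigma$ is its blow-up. As $\rho_X-\rho_W=1$, $S$ has exactly one component. Its normal bundle is $\ma F_{|S}$, hence $K_S\sim0$.

The formulas for a blow-up and for a $\pr^1$-bundle give
$$h^{p+1,1}(X)=h^{p+1,1}(W)+h^{p,0}(S),\qquad h^{p+1,1}(Y)=h^{p+1,1}(W)+h^{p,0}(W).$$
For $0<p<n-2$ the left hand sides agree by Prop.~\ref{fano}, and $h^{p,0}(W)=0$.
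\end{proof}

\subsection{The cone of curves}
Let $\ma I$ be the set of $I\subseteq\{1,\dotsc,m\}$ with $|I|\equiv k+1\pmod 2$. It has $2^{m-1}=2^{n+3}$ elements. Note that $e(d,I)$ is odd exactly when $I\in\ma I$. For $I\in\ma I$ let $d_I$ be the integer with $e(d_I,I)=1$, and let $\Pi_I\subset X$ be the set of bundles having a subbundle of type $(d_I,I)$.

\begin{lemma}\label{planes}
The set $\Pi_I$ is an exceptional $\pr^k$ in $X$. A line $C_I\subset\Pi_I$ has $L\cdot C_I=1$ and $\eta_i\cdot C_I=-\frac12\eps_i(I)$.
\end{lemma}
\begin{proof}
By Lemma \ref{ext}, $P:=P_{d_I,I}\cong\pr^{k+1}$ maps to $M$, and $L_M$ pulls back to $\ol_P(1)$. Since $L_M$ is base point free, its sections restrict onto $H^0(P,\ol_P(1))$. So $P\to M$ is a closed embedding, and $\Pi_I=P\cap X$.

We have $P\not\subset M^s$. Indeed, take $i\notin I$, start from the split extension, and move $V_i$ to another line different from $A_{t_i}$. The resulting class is the image of a non-zero element of $\ol(-2d_I)_{t_i}$ under a coboundary map, and it is non-zero because $\ol(-2d_I-m+|I|+1)=\ol(-k-2)$ has no sections. This bundle has a subbundle of type $(-d_I,I^c\smallsetminus\{i\})$, for which $e=0$. If $I=\{1,\dotsc,m\}$, we reduce to the previous case by an elementary transformation. Hence $P\not\subset X$, and $P\cap X$ is a hyperplane of $P$, scheme-theoretically.

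It follows that $\ma N_{\Pi_I/X}$ is the restriction of the normal bundle of $P\cap M^s$ in $M^s$, which has rank $k$. Let $\ma P$ be as in Lemma \ref{canonical}. Restricting an endomorphism to the subbundle in \eqref{univ} and projecting to the quotient gives a surjection
$$\ma P\longrightarrow\ol(2d_I-|I|)\boxtimes\ol(-h)=\ol(-k-1)\boxtimes\ol(-h).$$
Applying $R^1p_*$ we get a surjection from $T_{M^s}$, restricted to $P\cap M^s$, onto $\ol(-h)^{\oplus k}$. It sends a first order deformation to the obstruction to extending the subbundle, so it vanishes on $T_P$. By ranks, it identifies the normal bundle with $\ol(-h)^{\oplus k}$. The degrees are given by Lemma \ref{ext}$(b)$.
\end{proof}

The vectors $(1,-\frac12\eps_1(I),\dotsc,-\frac12\eps_m(I))$, for $I\in\ma I$, span $\R^{m+1}$. Since $\rho_X=m+1$, the classes $L,\eta_1,\dotsc,\eta_m$ form a basis of $\ma N^1(X)$.

\begin{lemma}\label{fibers}
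For every $i$ and every sign there is a blow-up $\sigma_i^\pm$, with source $X$ and as in Prop.~\ref{blowup}, whose non-trivial fibers $f_i^\pm$ satisfy
$$L\cdot f_i^\pm=1,\qquad\eta_i\cdot f_i^\pm=\pm1,\qquad\eta_j\cdot f_i^\pm=0\ \text{ for }j\neq i.$$
\end{lemma}
\begin{proof}
Let $f$ be a non-trivial fiber of $\sigma$. Then $L\cdot f=1$, and the classes $\lambda,\eta_1,\dotsc,\eta_{m-1}$ are pulled back from $W$. Since $L=2\lambda+\sum_i\eta_i$, we get $\eta_m\cdot f=1$. So we can take $\sigma_m^+=\sigma$.

The admissible divisors are the smooth complete divisors of class $\Lambda_c$ in $M^s$, because $\Pic(M^s)=\Pic(Y)$ is torsion free. This description does not depend on the order of the points $t_i$, and renumbering them gives $\sigma_i^+$. By \ref{el}, the elementary transformation for $J=\{i,j\}$ maps $X$ isomorphically to an admissible divisor, and changes the sign of $\eta_i$. Composing with the map $\sigma_i^+$ of that divisor gives $\sigma_i^-$.
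\end{proof}

\begin{proposition}\label{nef}
The cone $\Nef(X)$ is spanned by the classes $L+\sum_ix_i\eta_i$ with $x$ in the polytope
$$\Delta:=\Bigl\{x\in\R^m\ \Big|\ |x_i|\leq1\text{ for all }i,\ \ \sum_i\eps_i(I)x_i\leq2\text{ for all }I\in\ma I\Bigr\}.$$
\end{proposition}
\begin{proof}
The cone spanned by these classes is the dual of the cone generated by the curves $f_i^\pm$ and $C_I$, so it contains $\Nef(X)$.

Conversely, let $x$ be a rational point in the interior of $\Delta$, and set $\alpha_i:=\frac12(1+x_i)\in(0,1)$. Then $\Lambda_\alpha=L+\sum_ix_i\eta_i$, and
\begin{equation}\label{salpha}
s_\alpha(d,I)=e(d,I)-\frac12\sum_i\eps_i(I)x_i.
\end{equation}
Take a point of $X$ and a subbundle of type $(d,I)$, so that $e(d,I)\geq1$. If $I\in\ma I$, the sum in \eqref{salpha} is less than $2$. If $I\notin\ma I$, then $e(d,I)\geq2$. In this case changing one sign gives an element of $\ma I$, so the sum is less than $2+2|x_1|<4$. In both cases $s_\alpha(d,I)>0$.

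Thus every point of $X$ is $\alpha$-stable. The classifying morphism $X\to M_\alpha$ is injective, hence finite, and $\Lambda_\alpha$ is ample on $X$ by Th.~\ref{moduli}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{cone}]
By Prop.~\ref{nef}, $\NE(X)$ is generated by the curves $f_i^\pm$ and $C_I$, which have anticanonical degree one. Each $f_i^\pm$ spans an extremal ray, contracted by $\sigma_i^\pm$. This gives $(i)$.

Let $I\in\ma I$, set $x_i:=\frac2m\eps_i(I)$, and define $\alpha$ as above. For a subbundle of type $(d',I')$ of a point of $X$, \eqref{salpha} gives $s_\alpha(d',I')\geq e(d',I')-1\geq0$, with $s_\alpha(d',I')=0$ only for $(d',I')=(d_I,I)$. So there is a morphism $X\to M_\alpha$. It is injective on $X\smallsetminus\Pi_I$, which it maps to $M_\alpha^s$, and it contracts $\Pi_I$ to a point outside $M_\alpha^s$. The contracted curves are exactly those in $\Pi_I$. Hence $C_I$ spans an extremal ray with locus $\Pi_I$, and $(ii)$ follows from Lemma \ref{planes}.
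\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
By Propositions \ref{fano} and \ref{blowup}, it only remains to exclude that $X\cong X_1\times X_2$ with factors of positive dimension. In that case every elementary contraction would be, up to order, the product of a contraction of $X_1$ with the identity of $X_2$. Its exceptional locus could not be mapped to a point, contradicting Th.~\ref{cone}$(ii)$.
\end{proof}

\subsection{The rational contraction onto an $(n-1)$-fold}
\begin{proof}[Proof of Th.~\ref{fibration}]
Apply Section \ref{weak} to the $n+2$ points $t_1,\dotsc,t_{m-2}$. We get a smooth weak Fano $(n-1)$-fold $Y'$ with $\rho_{Y'}=n+3$, whose stable locus $U'$ has complement of codimension at least $k\geq2$. Let $\widetilde W\to Y'$ be the $\pr^1$-bundle of lines $V_{m-1}$ in the fiber at $t_{m-1}$.

As in Lemma \ref{small}, the part of $\widetilde W$ over $U'$ is isomorphic to an open subset $W_0\subset W$. Every point of $W\smallsetminus W_0$ has a subbundle with $e=\frac12$, where $e$ is computed for the $n+3$ points defining $W$. By Lemma \ref{ext}$(a)$, $W\smallsetminus W_0$ is contained in finitely many unirational subvarieties of dimension at most $k\leq n-2$. So $W\dashrightarrow\widetilde W$ is a SQM, and
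$$X\stackrel{\sigma}{\longrightarrow}W\dashrightarrow\widetilde W\longrightarrow Y'$$
is a rational contraction with $\rho_X-\rho_{Y'}=2$.

A prime divisor of $X$ which is not $\sigma$-exceptional is a divisor on $\widetilde W$, so its image in $Y'$ has codimension at most one. The variety $S$ has dimension $n-2\geq k$ and is not uniruled. Hence it meets $W_0$, and its transform in $\widetilde W$ is not a union of fibers over $Y'$. So its image in $Y'$ is a divisor, and the rational contraction is special.
\end{proof}

\section{Numerical invariants and examples}\label{examples}
\begin{proposition}
Write $\tan z=\sum_jT_jz^j/j!$. For $X$ admissible, $|-K_X|$ is base point free, $h^0(X,-K_X)=2^{k+1}-1$, and $(-K_X)^n=T_{n+1}$.
\end{proposition}
\begin{proof}
The first statement follows from Prop.~\ref{free}. By \cite{Pauly}, $H^0(Y,jL)=H^0(M,jL_M)$ is the space of $\mathfrak{sl}_2$ conformal blocks on $\pr^1$ of level $2j$, with weight $j$ at each of the $m$ points. The Verlinde formula \cite{Verlinde} gives
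$$h^0(Y,jL)=\frac1{j+1}\sum_{\substack{1\leq s\leq 2j+1\\ s\text{ odd}}}\Bigl(\sin\frac{s\pi}{2j+2}\Bigr)^{-(n+2)}.$$
For $j=1$ this is $2^{k+1}$, and $h^0(X,-K_X)=h^0(Y,L)-1$ since $H^1(Y,\ol_Y)=0$. Letting $j\to\infty$ we get
$$\frac{L^{n+1}}{(n+1)!}=2\Bigl(\frac2\pi\Bigr)^{n+2}\sum_{s\geq 1\text{ odd}}\frac1{s^{n+2}},$$
which is the coefficient of $z^{n+1}$ in $\tan z$. Finally $(-K_X)^n=L^{n+1}$.
\end{proof}

\begin{table}[h]
$\begin{array}{||c|c|c|c|c|c||}
\hline\hline
n&\rho_X&(-K_X)^n&h^0(X,-K_X)&\text{divisorial rays}&\text{small rays}\\
\hline\hline
4&9&16&7&16&128\\ \hline
6&11&272&15&20&512\\ \hline
8&13&7936&31&24&2048\\ \hline
10&15&353792&63&28&8192\\
\hline\hline
\end{array}$

\bigskip
\caption{The Fano manifolds of Th.~\ref{main} for $n\leq 10$}
\end{table}

\begin{remark}
By \cite{Bauer,Mukai}, $Y$ is a SQM of the blow-up of $\pr^{n+1}$ at $n+4$ points. By \eqref{index}, $X$ is therefore the transform of a hypersurface of degree $k+1$ in $\pr^{2k+1}$ with multiplicity at least $k$ at these points. For $n=4$ it is a cubic $4$-fold singular at eight points.
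\end{remark}

\begin{remark}[The case $n=4$]\label{four}
Here $\rho_X=9$, and $h^{3,1}(X)=1$ because $S$ is a K3 surface. By Th.~\ref{fibration}, $X$ satisfies the hypotheses of \cite[Th.~1.11]{CS}. It is not in cases $(i)$ or $(iii)$ of that theorem, where the centre is a rational surface. So the condition $\rho_X=7$ in case $(ii)$ cannot hold.

That condition comes from the last lemma of \cite[\S5]{CS}. There the centre is the transform of a sextic surface $\{Q=F=0\}\subset\pr^4$, with $Q$ a quadric and $F$ a cubic. The sextic has double points at $q_0,\dotsc,q_r$, where $Q$ is smooth, and the proof infers that $F$ is singular at every $q_i$. However, one only gets $dF=\mu_i\,dQ$ at $q_i$ for some scalars $\mu_i$. Adding to $F$ a multiple of $Q$ by a linear form makes five of the $\mu_i$ vanish, but in general no more. So for $r>4$ the argument applies only to special sextics.

As a check, apply the blow-up formulas of \cite[\S2.1]{CS} to a sextic with seven nodes. We have $K_W^4=80$, $h^0(W,-K_W)=21$, $(K_{W|S})^2=24$ and $c_2(\ma N_{S/W})=8$. This gives $K_X^4=80-72+8=16$ and $\chi(X,-K_X)=21-2-12=7$, in agreement with the table.
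\end{remark}

\begin{question}\label{question}
Let $X$ be a smooth Fano variety of dimension $n\geq5$ which is not a product. Is it true that $\rho_X\leq\max\{n+5,\ \frac43n+1\}$?
\end{question}

\end{document}
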